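\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemA}{Lemma A}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\V}{\mathbb V}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}

\title{Rational solutions of the secondary equation of hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

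\begin{document}
\maketitle

\begin{abstract}
Matsubara-Heo and Takayama characterized the cohomology intersection matrix as the only rational solution, up to a constant, of a differential equation. They assumed a regularization condition and the irreducibility of the Gauss--Manin connection. For generic exponents we remove both assumptions and describe all rational solutions. We count them for the restriction of any GKZ system, confluent or not, to any non-degenerate family with non-zero coefficients, and for any family of hyperplane arrangements.
\end{abstract}

\section{Introduction}

Cho and Matsumoto \cite{CM} showed that quadratic identities among hypergeometric integrals are governed by intersection numbers of twisted cohomology groups. Matsubara-Heo and Takayama \cite{MT} found a way to compute these numbers without residues. The intersection matrix $I_{ch}$ satisfies a linear differential equation, the \emph{secondary equation}. By \cite[Theorem 2.1]{MT}, it is the only rational solution up to a constant if the twist is regular, a regularization condition holds, and the Gauss--Manin connection is irreducible. Later work gave series formulas for GKZ systems \cite{GM,MH} and treated irregular twists \cite{FSY,MH}. Matsubara-Heo and Telen \cite{MTe} characterized $I_{ch}$ by difference equations in the exponents instead.

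Irreducibility is the hypothesis that is hard to check. It is known for a non-resonant GKZ system in which all coefficients vary independently \cite{GKZ,Be,SW}. These results do not apply when the coefficients are confined to a subvariety, as they are in applications of the secondary equation to physics (see, e.g., \cite{DPSS}).

In this paper we allow an arbitrary family and take the exponents $\delta$ to be generic. Our main theorem describes the space of rational solutions and shows that uniqueness fails for exactly two reasons: the integrand has a translation symmetry, or its contiguity matrices have a Kronecker factor which is constant along the family. We then compute the space explicitly in two cases. For a GKZ system, and for a family of hyperplane arrangements, its dimension is respectively
\[
\prod_{A_i\ \mathrm{rigid}}\vol(A_i)^2
\qquad\text{and}\qquad
\prod_{W_i\ \mathrm{rigid}}\beta(W_i)^2 .
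\]
Here the $A_i$ are the direct summands of the matrix $A$, the $W_i$ are the $3$-connected pieces of the arrangement, and ``rigid'' means constant up to the torus action. In particular, if $A$ is indecomposable, the ordinary differential equation along \emph{any} non-rigid curve of non-degenerate, non-zero coefficients determines $I_{ch}$ on that curve up to a constant. The formulas hold for all families at once whenever $1,\delta_1,\dots,\delta_d$ are linearly independent over $\Q$.

The closest earlier results concern big monodromy. Lawrence and Sawin \cite{LaS} and Javanpeykar, Kr\"amer, Lehn and Maculan \cite{JKLM} control the generically twisted monodromy of subvarieties of an abelian variety by a convolution group. Ji \cite[Theorem 6.7]{Ji} gives an analogue for hypersurfaces in a torus in positive characteristic, assuming that the derived connected convolution group is simple. Contiguity operators play the role of that group here, and we make no assumption on it. The idea of detecting tensor decompositions on the fibres of a Gauss map is due to Kr\"amer \cite{Kr}; see also \cite{JKLM}. The degeneration of cohomology to critical points that we use is a version of the one in \cite{MTe}.

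The paper is arranged as follows. The main theorem is proved in \S2. In \S3 we bound the number of solutions in terms of critical points, and in \S4 we derive the two formulas. The examples of \S5 mark the limits of these results: genericity cannot be weakened to non-resonance, and the bound of \S3 is not always attained. For Euler integrals outside the two classes of \S4 we obtain the criterion and the bound, but no closed formula.

\section{The main theorem and its proof}

Let $Y$ be a smooth connected quasi-projective complex variety, which we shrink freely, and put $K=\C(Y)$. Let $f:X\to Y$ be a smooth affine morphism with connected fibres of dimension $n$. Let $g=(g_1,\dots,g_d):X\to T=\Gm^d$ be such that $(g,f):X\to T\times Y$ is a closed embedding. For instance, an Euler integral $\int h_1^{-\gamma_1}\cdots h_l^{-\gamma_l}x^c\,\frac{dx}{x}$, whose Laurent polynomials $h_i$ depend algebraically on $y\in Y$ in any way, corresponds to $g=(h_1^{-1},\dots,h_l^{-1},x)$. Let $M$ be an integrable connection on $X$, not necessarily regular, whose restriction to the generic fibre $X_K$ is absolutely irreducible. Any connection of rank one qualifies.

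Let $\delta=(\delta_1,\dots,\delta_d)$ be indeterminates and $k=\C(\delta)$. We write $g^\delta$ for the connection $d+\sum\delta_i\,d\log g_i$ and set
\[
N=H^n_{dR}(X_{K(\delta)},M\otimes g^\delta),\qquad r=\dim_{K(\delta)}N .
\]
We assume $r>0$. The space $N$ carries the Gauss--Manin connection $\nabla$. Choose bases $\phi$ of $N$ and $\psi$ of the dual connection $\mathbb DN$, written as row vectors, with $\nabla\phi=\phi\Omega$ and $\nabla\psi=\psi\Omega^\vee$. The matrix $I_{ch}$ of the duality pairing satisfies the secondary equation
\begin{equation}\label{sec}
dI={}^t\Omega I+I\Omega^\vee .
\end{equation}
The regularization condition of \cite{MT} says that the direct images with and without proper support agree. It identifies $\mathbb DN$ with the cohomology of the dual twist. We do not need it in this section, and it will hold automatically in \S3.

Let $\Sol$ be the $k$-vector space of solutions of (\ref{sec}) with entries in $K(\delta)$. A solution is a horizontal bilinear form on $N\times\mathbb DN$. Hence $\Sol$ is identified with the $k$-algebra $\EE$ of horizontal endomorphisms of $N$, and $I_{ch}$ corresponds to the identity.

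For $a\in\Z^d$, the contiguity operator $S_a[\eta(\delta)]=[g^a\eta(\delta+a)]$ is a semilinear automorphism of $N$ commuting with $\nabla$. Write $S_a\phi=\phi C_a$. We say that $N$ has a \emph{constant factor of size $m$} if, in some basis,
\begin{equation}\label{kron}
C_a=C'_a\otimes C''_a,\qquad C'_a\in GL_m(k),\quad C''_a\in GL_{r/m}(K(\delta))\qquad(a\in\Z^d).
\end{equation}
This condition does not involve $\nabla$. Finally, let $H$ be the group of those $\zeta\in T(\C)$ whose translation preserves $X$ and the isomorphism class of $M$ over a dense open subset of $Y$.

\begin{thm}\label{main}
\begin{enumerate}
\item There is an isomorphism of connections $N\simeq(N_1\oplus\dots\oplus N_s)^{\oplus m}$, where the $N_i$ are irreducible, pairwise non-isomorphic, and have endomorphism algebra $k$. In particular, $\dim_k\Sol=sm^2$. The group $H$ is finite, and $s$ divides its order.
\item If $H$ is trivial, then $\dim_k\Sol=m^2$, and $m$ is the largest size of a constant factor.
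\item The following are equivalent: {\rm(a)} $\Sol=k\,I_{ch}$; {\rm(b)} $N$ is irreducible; {\rm(c)} $H$ is trivial and $N$ has no constant factor of size greater than one.
\end{enumerate}
\end{thm}

We begin with three preparatory statements.

\begin{lem}\label{mellin}
The only subspaces of $N$ stable under all $S_a$ are $0$ and $N$. A linear endomorphism commuting with all $S_a$ is a scalar. A point $\zeta\in T(\C)$ lies in $H$ if and only if there is a non-zero $u\in\EE$ with $uS_a=\zeta^aS_au$ for all $a$.
\end{lem}

\begin{proof}
Let $\MM$ be the module of sections over $T_K$ of the direct image of $M$ under $(g,f)$. By Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}, it is a simple module over $D=K\langle t_i^{\pm1},t_i\partial_{t_i}\rangle$ with endomorphism ring $K$. By \cite[Lemme 1.2.2]{LS}, we have $N=K(\delta)\otimes_{K[\delta]}\MM$, where $\delta_i$ acts as $-t_i\partial_{t_i}$ and $S_a$ is induced by $t^a$.

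As $N\ne0$, the simple module $\MM$ embeds in $N$. Clearing denominators, we see that every non-zero $D$-submodule of $N$ meets $\MM$, hence contains it. This gives the first assertion. It also shows that a non-zero linear map $u$ with $uS_a=\zeta^aS_au$ is bijective and preserves $\MM$, since it permutes the $D$-submodules. Such maps therefore correspond to isomorphisms between $\MM$ and its translate by $\zeta$. The case $\zeta=1$ gives the second assertion. The map $u$ is horizontal exactly when the isomorphism also commutes with the derivations of $K$, which gives the third.
\end{proof}

\begin{lem}\label{brauer}
Let $B$ be a finite-dimensional simple $k$-algebra and $s\ge1$. If every shift $\delta\mapsto\delta+a$ with $a\in s\Z^d$ extends to a ring automorphism of $B$, then $B$ is a matrix algebra over $k$.
\end{lem}

\begin{proof}
Normalize $\A^d$ in the centre of $B$. The branch divisor is stable under the Zariski dense group $s\Z^d$, so it is empty. By purity of the branch locus and the simple connectedness of $\C^d$, the centre is $k$.

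Put $k'=\C(\delta_1,\dots,\delta_{d-1})$ and consider Faddeev's exact sequence \cite[\S6.4]{GS}
\[
0\to\Br(k')\to\Br(k'(\delta_d))\to\bigoplus_x H^1(k'(x),\Q/\Z),
\]
where $x$ runs over the closed points of $\A^1_{k'}$. The points at which $[B]$ has a non-zero residue form a finite set stable under $\delta_d\mapsto\delta_d+s$, so there are none. Thus $[B]$ comes from a unique class over $k'$, which is again invariant under the shifts. By induction $[B]$ comes from $\Br(\C)=0$.
\end{proof}

\begin{prop}\label{trace}
In a basis satisfying {\rm(\ref{kron})}, we have $\Omega=1\otimes\Omega''$ for some $\Omega''$.
\end{prop}

\begin{proof}
The identity $\nabla S_a=S_a\nabla$ reads
\[
\Omega(\delta+a)=C_a^{-1}\Omega(\delta)C_a+C_a^{-1}dC_a .
\]
Define the projection ${\rm pr}(B'\otimes B'')=\frac1m{\rm tr}(B')\,1\otimes B''$. It commutes with conjugation by $C_a$. It fixes $C_a^{-1}dC_a$, because $dC_a'=0$. Hence $\Xi=\Omega-{\rm pr}\,\Omega$ satisfies $\Xi(\delta+a)=C_a^{-1}\Xi(\delta)C_a$. By Lemma \ref{mellin}, $\Xi$ is a scalar $1$-form. Since ${\rm pr}\,\Xi=0$, it vanishes.
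\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operators $S_a$ permute the irreducible subconnections of $N$. By Lemma \ref{mellin}, $N$ is semisimple and $\Z^d$ permutes its isotypic components transitively. Let $s$ be their number, $N^0$ one of them, and $\Gamma\supset s\Z^d$ its stabilizer. Lemma \ref{brauer} shows that the algebra of horizontal endomorphisms of $N^0$ is $\Mat_m(k)$ for some $m$. This gives the decomposition in (1).

Let $\zeta\in T(\C)$ be one of the $s$ characters of $\Z^d/\Gamma$. The map $u$ which equals $\zeta^a$ on $S_aN^0$ satisfies $uS_a=\zeta^aS_au$, so $\zeta\in H$. Next, choose $u_\zeta\in\EE$ as in Lemma \ref{mellin} for every $\zeta\in H$. The lines $ku_\zeta$ are stable under conjugation by the $S_a$. They are pairwise non-isomorphic as difference modules, since $R(\delta+a)=cR(\delta)$ with $R\in k^\times$ and $c\in\C$ forces $c=1$. So they are independent, and
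\begin{equation}\label{Hbound}
|H|\le\dim_k\Sol .
\end{equation}
This completes (1).

If $H$ is trivial, then $N=k^m\otimes_kN_1$ and $\EE=\Mat_m(k)$. By the Skolem--Noether theorem, conjugation by $S_a$ acts on $\EE$ as $B(\delta)\mapsto C_a'B(\delta+a)(C_a')^{-1}$ for some $C_a'\in GL_m(k)$. In a product basis, $(C_a'\otimes1)^{-1}C_a$ then commutes with $\Mat_m(k)\otimes1$, which is (\ref{kron}). Conversely, a constant factor of size $m'$ gives $\Mat_{m'}(k)\subset\EE$ by Proposition \ref{trace}, so $m'\le m$. This proves (2). Assertion (3) follows from (1), (2) and (\ref{Hbound}).
\end{proof}

\section{Euler and Laplace integrals and their critical points}

From now on $M=\exp(F)$ is the connection $d+dF$, and we are in one of the following cases.
\begin{itemize}
\item[(E)] $X$ is arbitrary and $F=0$. This includes all Euler integrals, however degenerate their coefficients are.
\item[(L)] $X=T\times Y$ and $F=\sum_jz_j(y)t^{a_j}$. Here the columns $a_j$ of a matrix $A$ are distinct, non-zero and generate $\Z^d$, and no $z_j$ vanishes identically. Moreover $z(y)$ is non-degenerate: for each face of ${\rm conv}(0,A)$ not containing $0$, the corresponding part of $F$ has no critical point on $T$.
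\end{itemize}

For numerical values $\delta\in\C^d$ and $\hbar\in\C^\times$, let $N(\delta,\hbar)$ be the direct image of $\exp(F/\hbar)g^\delta$ under $f$. We recall a known fact. There are finitely many non-zero integral linear forms $\ell$ such that, if no $\ell(\delta)$ is an integer, the regularization condition holds and $N(\delta,\hbar)$ is a connection of rank $r$ on $Y$, placed in de Rham degree $n$ and dual to $N(-\delta,-\hbar)$.

In case (E), shrink $Y$ and take a relative normal crossing compactification on which each $g_i$ extends to a map to $\mathbb P^1$. The forms $\ell$ are the orders of $g$ along the boundary divisors. They are non-zero because $X$ is closed in $T\times Y$. The rank $r$ is the absolute value of the Euler characteristic of a fibre.

In case (L), the forms $\ell$ are the primitive inner normals of the facets of the cone $\mathbb R_{\ge0}A$. By \cite[Theorem 2.12]{MH} and \cite{Ad}, $N(\delta,1)$ is the pull-back to $Y$ of the GKZ system $M_A(\delta)$, and $r$ is the normalized volume $\vol(A)$ of ${\rm conv}(0,A)$. For a Cayley matrix $A$ and non-integral $\gamma_i$, this is also the connection of the Euler integral in \cite[\S3]{MT}.

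\begin{prop}\label{numerical}
The finite list of forms $\ell$ can be enlarged so that the following holds. If no $\ell(\delta)$ is an integer, then for every $\hbar\in\C^\times$ the rational solutions of the secondary equation of $N(\delta,\hbar)$ form a complex vector space of dimension $\dim_k\Sol$. In particular, this holds whenever $1,\delta_1,\dots,\delta_d$ are linearly independent over $\Q$.
\end{prop}

\begin{proof}
A rational horizontal section of a connection on $Y$ has no poles on $Y$. By duality and the K\"unneth formula, the space of rational solutions is
\[
H^0_{dR}\bigl(Y,N(\delta,\hbar)\otimes N(-\delta,-\hbar)\bigr)
=H^{2n}_{dR}\bigl(X\times_YX,\ \exp((F-F')/\hbar)\,(g/g')^\delta\bigr),
\]
where primes refer to the second factor. By Lemma A of the appendix, its dimension is independent of $\hbar$, and is constant outside finitely many conditions $\ell(\delta)\in\Z$. To identify the constant, take the $\delta_i$ algebraically independent over a countable field of definition of the family. The dimension is then $\dim_k\Sol$, because rational solutions commute with extension of the field of constants.
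\end{proof}

Assume from now on that $H$ is trivial. As $H$ is finite, this means that no non-trivial translation of finite order preserves $X$ and $F$. It is automatic in case (L).

Let $\K$ be an algebraic closure of $K(\delta)$, let $\bar K,\bar k\subset\K$ be the algebraic closures of $K$ and $k$, and put $\GG={\rm Gal}(\K/\bar K(\delta))$. For $a\in\Q^d$, let $\partial_a$ be the extension to $\K$ of the $K$-derivation $\sum a_i\,\partial/\partial\delta_i$. Let $P\subset X_K(\K)\subset T(\K)$ be the set of zeros of the relative form
\[
\omega=dF+\sum_i\delta_i\,d\log g_i .
\]
We have $|P|=r$, by \cite[Theorem 1]{Huh} in case (E) and by \cite{Ko,Ad} in case (L).

The variety $\Lambda=\{(x,\delta):\omega(x)=0\}\subset X_{\bar K}\times\A^d$ is an affine bundle over $X_{\bar K}$ of total dimension $d$, and $P$ is its geometric generic fibre over $\A^d$. So the zeros are simple, $\GG$ acts transitively on $P$, and each $(p,\delta)$ is a generic point of $\Lambda$. If $p$ and $\zeta p$ lie in $P$ and $\zeta$ has finite order, then $\zeta$ preserves $\Lambda$. It then preserves $X$ and the relative form $dF$, hence $F$, and so $\zeta=1$. We may therefore regard $P$ as a subset of the $\Q$-vector space $\V=T(\K)/\text{torsion}$, written multiplicatively.

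A \emph{splitting} of $P$ is an equality $P=P_1\cdots P_c$ with finite sets $P_i\subset\V$. We consider the factors up to order and translation, and ignore singletons. The next lemma is a form of the familiar unique factorization of polytopes into products.

\begin{lem}\label{unique}
Every splitting satisfies $|P|=\prod|P_i|$. There is a unique splitting which refines all others.
\end{lem}

\begin{proof}
Write $\V$ additively, and give the span of $P$ a $\GG$-invariant inner product. Then $P$ lies on a sphere, so it is the vertex set of its convex hull. Suppose $P=P'+P''$. The constancy of $|p'+p''|^2$ gives $\langle p'-q',p''-q''\rangle=0$ for $p',q'\in P'$ and $p'',q''\in P''$. Hence the convex hull is an orthogonal product, which proves the first assertion.

Translate so that $0\in P$. Splittings into two factors now correspond to orthogonal projections $\pi$ of the span of $P$ such that $\pi p+(1-\pi)q\in P$ for all $p,q\in P$. Every edge of a product is parallel to a factor. Thus the edge directions, which span, are eigenvectors of all such $\pi$, and these projections commute. Their set is closed under $\pi\mapsto1-\pi$. It is also closed under products, since
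\[
\pi\pi'p+(1-\pi\pi')q=\pi\bigl(\pi'p+(1-\pi')q\bigr)+(1-\pi)q .
\]
So it is a finite Boolean algebra, and its atoms give the finest splitting.
\end{proof}

Call a factor \emph{constant} if the ratios of its elements lie in $T(\bar k)$, that is, do not depend on $y$. Let $\kappa$ be the product of the cardinalities of the constant factors of the finest splitting.

\begin{thm}\label{bound}
The integer $m$ of Theorem \ref{main} divides $\kappa$.
\end{thm}

\begin{proof}
Replace $\C$ by an algebraic closure $\C'$ of $\C(\hbar)$, and $F$ by $F/\hbar$. The field $\C'$ is isomorphic to $\C$, so Theorem \ref{main} applies to the resulting connection $N_\hbar$. Proposition \ref{numerical}, used at an algebraically independent pair $(\delta,\hbar)$, shows that $m$ is unchanged. Thus $\EE_\hbar\simeq\Mat_m(\C'(\delta))$. Let $\F$ be the field of Puiseux series in $\hbar$ over $\K$. Embed $\C'(Y)(\delta)$ in $\F$ by expanding in $\hbar$ and sending $\delta$ to $\delta/\hbar$. Then $N_\F=N_\hbar\otimes\F$ is the top cohomology of $(\Omega^\bullet(X_K)\otimes_K\F,\ \hbar d+\omega\wedge)$.

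Choose $a\in\Z^d$ with the following two properties, for each $\eta=pp'/(qq')$ with $p,p',q,q'\in P$. First, $\eta^a$ is a root of unity only if $\eta$ is torsion. Second, $\eta^a\in\bar k$ only if $\eta\in T(\bar k)$. This excludes finitely many sublattices of lower rank. The operator $S_a$ extends to $N_\F$ as $S=g^a\sigma$, where $\sigma=\exp(\hbar\partial_a)$.

\emph{Step 1: diagonalization of $S$.}
Modulo $\hbar$, the complex $(\Omega^\bullet(X_\K)[[\hbar]],\ \hbar d+\omega\wedge)$ is a Koszul complex. Its only cohomology is $\bigoplus_{p\in P}\K$, in degree $n$. By successive approximation, the top cohomology $\widehat N$ of the completed complex is free of rank $r$ over $\K[[\hbar]]$, and is generated by classes from $\Omega^n(X_\K)$. The map $N_\F\to\widehat N\otimes\F$ is therefore onto, and it is bijective by dimension.

Modulo $\hbar$, the matrix of $S$ on $\widehat N$ is $\diag(p^a)$, which has distinct entries. A change of basis $1+\hbar^jU$ alters the coefficient of $\hbar^j$ by $[\diag(p^a),U]$. Proceeding order by order, we find a basis $(e_p)$ with $Se_p=(p^a+O(\hbar))e_p$.

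\emph{Step 2: a splitting of $P$.}
Conjugation by $S$ makes $\End(N_\F)$ a difference module, and the matrix unit $E_{pq}$ spans a stable line with multiplier $(p/q)^a+O(\hbar)$. We have $\sigma(x)/x=1+O(\hbar)$ for $x\in\F^\times$. So the leading coefficient of the multiplier is an isomorphism invariant of a stable line, which we call its weight. It follows that every stable subspace is the direct sum of its intersections with the spaces
\[
\End_c={\rm span}\{E_{pq}:(p/q)^a=c\}.
\]
This applies to $\EE_\F=\EE_\hbar\otimes_{\C'(\delta)}\F$. Write $N_\F=V'\otimes V''$ with $\EE_\F=\End(V')\otimes1$ and $\dim V'=m$.

Take a homomorphism $\mu:\K^\times\to\Q$ which is non-zero on every $\eta^a$ that is not a root of unity. The operator $\Theta=\diag(\mu(p^a))$ has simple spectrum. As $[\Theta,\cdot\,]$ is the scalar $\mu(c)$ on $\End_c$, it preserves $\EE_\F$. Derivations of a matrix algebra are inner, so $\Theta=\Theta'\otimes1+1\otimes\Theta''$. Both summands commute with $\Theta$, hence are diagonal. We can thus index $P=\{p_{ij}\}$, with $1\le i\le m$, so that $e_{p_{ij}}$ is proportional to $v'_i\otimes v''_j$ for eigenbases of $\Theta'$ and $\Theta''$. Then $\mu(p_{ij}^a)$ is a function of $i$ plus a function of $j$. By the choice of $a$ and $\mu$, we get $p_{ij}p_{11}=p_{i1}p_{1j}$ in $\V$. So $\{p_{i1}\}_i$ is a factor of $P$ of cardinality $m$.

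\emph{Step 3: the factor is constant.}
Some element of $\EE_\F$ has a non-zero $(p_{i1},p_{11})$ entry. Hence $(p_{i1}/p_{11})^a$ belongs to the finite set $\Sigma$ of weights of stable lines in $\EE_\F$. Let $\tau$ be an automorphism of $\K$ which fixes $k$ pointwise and preserves $\bar K$. It commutes with $\partial_a$. Acting coefficientwise on $\F$, it fixes the image of $\C'(\delta)$. So $1\otimes\tau$ acts on $\EE_\F$ and commutes with conjugation by $S$, whence $\tau\Sigma=\Sigma$. The common fixed field of all such $\tau$ is $k$. Therefore $\Sigma\subset\bar k$, and $p_{i1}/p_{11}\in T(\bar k)$. The theorem now follows from Lemma \ref{unique}.
\end{proof}

To compute $\kappa$, we study where critical points leave the torus. By a valuation \emph{over} an irreducible hypersurface $D\subset\A^d_{\bar K}$ we mean an extension $v:\K^\times\to\Q$ of the order along $D$. Any two of them are conjugate under $\GG$. For $p\in\V$, we regard $v(p)$ as the linear form $a\mapsto v(p^a)$. For a rational linear form $\ell$ and $x\in\K^\times$, define $x^\ell\in\V$ by $(x^\ell)^a=x^{\ell(a)}$. We call the family \emph{rigid} if a translation by a point of $T(\bar K)$ carries $(X_{\bar K},F)$ to a pair defined over $\C$. In case (E), the first part of the next lemma is known; compare \cite{SV}.

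\begin{lem}\label{val}
\begin{enumerate}
\item Let $v$ be a valuation over $D$ and $p\in P$. If $v(p)\ne0$, then $D$ is the hyperplane $\ell(\delta)=0$ with $\ell$ proportional to $v(p)$. In case (L), $\ell$ is a facet normal of $\mathbb R_{\ge0}A$, and $v$ takes at most one non-zero value on $P$. Consequently, there are $u\in T(\bar K)$ and $n_\ell\in\Q$ such that, in $\V$,
\begin{equation}\label{norm}
\prod_{p\in P}p=u\prod_\ell\ell(\delta)^{n_\ell\ell}.
\end{equation}
\item If $\kappa=r$, then the family is rigid. If the family is rigid, then $m=r$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In case (E), the absolute form $\sum\delta_i\,d\log g_i$ vanishes on $\Lambda$. Take its residue along the divisorial valuation of $\bar K(\Lambda)$ defined by $v$ and $p$. We find that $\sum\delta_i\,v(p_i)$ vanishes on $D$.

In case (L), we have $\Lambda\simeq T$ and $\delta=-\sum z_jt^{a_j}a_j$. The normal ring $R=\bar K[\mathbb R_{\ge0}A\cap\Z^d]$ is finite over $\bar K[\delta]$. Indeed, suppose that a valuation is non-negative on $\bar K[\delta]$ and negative on some $t^{a_j}$. The terms of lowest value then give a critical point of the part of $F$ on a face not containing $0$, contrary to non-degeneracy. So $v$ and $p$ define a prime divisor of ${\rm Spec}\,R$ lying over $D$. If it meets $T$, then $v(p)=0$. Otherwise it is the toric divisor $D_\ell$ of a facet, and $v(p)$ is $\ell$ divided by the ramification index of $D_\ell$. The divisor $D_\ell$ lies over $\ell(\delta)=0$, and distinct facets give distinct hyperplanes.

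In both cases, (\ref{norm}) follows by factoring the coordinates of $\prod p$ in $\bar K(\delta)$.

(2) If $\kappa=r$, all ratios of points of $P$ lie in $T(\bar k)$. By (\ref{norm}) we can write $p=u'q$ with $u'\in T(\bar K)$ and $q\in T(\bar k)$. The fields $\bar K$ and $\bar k$ are linearly disjoint over $\C$. So the translate of $\Lambda$ with generic point $(q,\delta)$ is defined over $\C$. As $\Lambda$ determines $X$ and $F$, the family is rigid.

Conversely, let the family be the translate by $u\in T(\bar K)$ of a constant one. Every Galois conjugate of $u$ differs from $u$ by an element of the stabilizer of that constant pair, which is trivial. So $u\in T(K)$, and $N$ is a direct sum of $r$ copies of the connection $u^\delta$.
\end{proof}

For later use, collect the constant factors of $P$ and the remaining ones, and write
\begin{equation}\label{grid}
P=\{p_{ij}\},\qquad p_{ij}=\alpha_i\beta_j\quad(1\le i\le\kappa),\qquad\prod_j\beta_j=1 .
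\end{equation}
Thus $\alpha_i$ is the geometric mean of the $p_{ij}$ over $j$. Since $\GG$ preserves $\bar k$, Lemma \ref{unique} shows that it permutes the $\alpha_i$ and the $\beta_j$. An element sending $p_{11}$ to $p_{ij}$ sends $\alpha_1$ to $\alpha_i$ and $\beta_1$ to $\beta_j$. In particular, $\alpha_1$ and $\beta_1$ lie in $T(L)\otimes\Q$, where $L=\bar K(\delta,p_{11})\simeq\bar K(\Lambda)$.

\begin{cor}
If $\GG$ acts primitively on $P$, for example if $r$ is prime, and the family is not rigid, then $\Sol=k\,I_{ch}$.
\end{cor}

\begin{proof}
The sets $\{p_{ij}\}_i$ are blocks for $\GG$, so $\kappa\in\{1,r\}$. Apply Lemma \ref{val} and Theorem \ref{bound}.
\end{proof}

\section{GKZ systems and hyperplane arrangements}

Consider case (L). Let $A=A_1\sqcup\dots\sqcup A_c$ be the finest partition of the columns such that $\Q^d=\bigoplus\Q A_i$. We call the $A_i$ the \emph{components} of $A$. As $\Z A=\Z^d$, the torus splits accordingly, and each component defines a family of type (L). It is rigid exactly when $\prod z_j^{u_j}$ is constant on $Y$ for every integer relation $\sum u_ja_j=0$ among its columns.

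\begin{thm}\label{gkz}
For every family of type {\rm(L)},
\[
\dim_k\Sol=\prod_{A_i\ \mathrm{rigid}}\vol(A_i)^2 .
\]
The same formula gives the dimension of the space of rational solutions for the pull-back of $M_A(\delta)$ to $Y$, for every $\delta\in\C^d$ such that $1,\delta_1,\dots,\delta_d$ are linearly independent over $\Q$.
\end{thm}

\begin{proof}
By Proposition \ref{numerical} it suffices to prove the first assertion. Let $m_0$ be the product of the volumes of the rigid components. By the K\"unneth formula, $N$ is the tensor product of the connections of the components. So Lemma \ref{val} gives $m\ge m_0$. By Theorem \ref{bound}, it remains to show that $\kappa\le m_0$. We use the notation (\ref{grid}).

\emph{Step 1: the factors are monomials.}
Let $v$ be a valuation over a facet hyperplane $\ell(\delta)=0$. The sums $v(\alpha_i)+v(\beta_j)\in\Q\ell$ take at most two values. So $v(\alpha_i)$ is independent of $i$, or $v(\beta_j)$ is independent of $j$. In the second case all $v(\beta_j)$ vanish. Otherwise $v(\alpha_i)=c\ell$ for some $c\in\Q$, and we move the factor $\ell(\delta)^{c\ell}$ from the $\alpha_i$ to the $\beta_j$. This respects the action of $\GG$. Afterwards, over each facet hyperplane, all $v(\alpha_i)$ vanish or all $v(\beta_j)$ vanish. Over other hypersurfaces both do.

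In particular, $v(p_{11})=0$ implies $v(\alpha_1)=v(\beta_1)=0$. So $\alpha_1^a$ and $\beta_1^a$, viewed in $\bar K(T)^\times\otimes\Q$, have no zeros or poles on $T$, and they are monomials up to constants. Applying $\GG$, we find linear maps $\pi',\pi''$ of $\Q^d$ with $\pi'+\pi''=1$ and a point $u\in T(\bar K)$ such that
\[
\alpha_i^a=u^a\,p_{ij}^{\pi'a},\qquad\beta_j^a=u^{-a}\,p_{ij}^{\pi''a}.
\]
Let $Q'$ and $Q''$ be the images of $\pi'$ and $\pi''$. Then $Q'+Q''=\Q^d$, and every facet normal vanishes on $Q'$ or on $Q''$. Modulo roots of unity, $p_{ij}^a$ depends only on $i$ for $a\in Q'$, and only on $j$ for $a\in Q''$.

\emph{Step 2: the matrix $A$ splits.}
Put $B_p(a,b)=\partial_b\log p^a$. Differentiating $\delta=-\sum z_jp^{a_j}a_j$, we see that $-B_p$ is the inverse of the matrix
\[
\mathcal H_p=\sum_jz_jp^{a_j}\,a_j\,{}^ta_j .
\]
So $B_p$ is symmetric and non-degenerate. Let $a\in Q'$ and $b\in Q''$. Then $B_{p_{ij}}(a,b)$ depends only on $i$ and, by symmetry, only on $j$. It therefore equals its average over $P$. By (\ref{norm}), this average is
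\[
\frac1r\sum_\ell n_\ell\frac{\ell(a)\ell(b)}{\ell(\delta)}=0 .
\]
Non-degeneracy gives $Q'\cap Q''=0$. Hence $B_p$ is block diagonal, and so is $\mathcal H_p$. That is,
\[
\sum_jz_jp^{a_j}\,\ell'(a_j)\ell''(a_j)=0
\]
for all linear forms $\ell'$ vanishing on $Q''$ and $\ell''$ vanishing on $Q'$. The monomials $p^{a_j}$ are linearly independent over $\bar K$, and $z_j\ne0$. So every column of $A$ lies in $Q'$ or in $Q''$.

\emph{Step 3: conclusion.}
Write $A=A'\sqcup A''$ accordingly. Both parts are unions of components, and $P=P_{A'}\times P_{A''}$. The first coordinate of $p_{ij}$ depends only on $i$, and the second only on $j$. Hence $\kappa=|P_{A'}|=\vol(A')$, and all ratios of points of $P_{A'}$ are constant. By Lemma \ref{val}, $A'$ is rigid. Thus $\kappa\le m_0$.
\end{proof}

If some $z_j$ vanish identically on $Y$, we delete their columns. Either the remaining columns generate $\Z^d$ and Theorem \ref{gkz} applies to them, or $H$ is non-trivial and uniqueness fails by Theorem \ref{main}. So uniqueness is decided for every subvariety of the non-degenerate locus.

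\medskip

We turn to arrangements. Let $E$ be a finite set with $|E|\ge2$, and let $W\subset K^E$ be a linear subspace. Put $T=\Gm^E/\Gm$ and $X_K=\mathbb P(W)\cap T$. This is a family of type (E), with exponents $(\delta_e)_{e\in E}$ of sum zero. We assume that $W$ is \emph{connected}, that is, not a direct sum along a non-trivial partition of $E$; otherwise $N=0$. Then $r$ is the beta invariant $\beta(W)$, which is positive \cite{Cr}. A diagonal matrix preserving $W$ splits it into eigenspaces, so $H$ is trivial.

For $J\subset E$, put $\delta_J=\sum_{e\in J}\delta_e$ and
\[
\lambda(J)=\dim W-\dim(W\cap K^J)-\dim(W\cap K^{E\setminus J}).
\]
This is the rank of the bilinear form $q_J=\sum_{e\in J}x_e\xi_e$ on $W\times W^\perp$, as one sees from its left kernel. A partition $E=E'\sqcup E''$ is a \emph{$2$-separation} if $|E'|,|E''|\ge2$ and $\lambda(E')=1$. In that case, let $x_0$ be a linear form on $W$ with kernel $(W\cap K^{E'})\oplus(W\cap K^{E''})$. Let $W'$ and $W''$ be the images of $W$ in $K^{E'\cup\{0\}}$ and $K^{E''\cup\{0\}}$. Then $W$ is their fibre product over $x_0$. Both are connected and have smaller ground sets. Repeating this process, we arrive at subspaces $W_1,\dots,W_c$ without $2$-separations. We call them the \emph{$3$-connected pieces} of $W$ (compare \cite{CE}). Any sequence of choices may be used.

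\begin{thm}\label{arr}
For every family of connected hyperplane arrangements,
\[
\dim_k\Sol=\prod_{W_i\ \mathrm{rigid}}\beta(W_i)^2 .
\]
The same formula holds for numerical exponents as in Proposition \ref{numerical}.
\end{thm}

\begin{proof}
We show by induction on $|E|$ that both $m$ and $\kappa$ equal the product of the $\beta(W_i)$ over the rigid pieces.

Suppose that $W$ has a $2$-separation. Embed the torus of $W'$ in $T$ by normalizing $x_0=1$ and setting the coordinates in $E''$ equal to $1$. Do likewise for $W''$. Multiplication then identifies $X'\times X''$ with the complement of $\{x_0=0\}$ in $X$. The removed set is stable under scaling the coordinates in $E'$. It is a product with $\Gm$, and the twist has exponent $\delta_{E'}\notin\Z$ along this factor. So it contains no critical point and has no twisted cohomology. Hence $P=P'P''$, and $N\simeq N'\otimes N''$ by the Gysin sequence and the K\"unneth formula. It follows that $m\ge m'm''$, and Lemma \ref{unique} gives $\kappa=\kappa'\kappa''$. Theorem \ref{bound} completes the induction step.

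Now suppose that $W$ has no $2$-separation. By Theorem \ref{bound} and Lemma \ref{val}, it suffices to prove that $\kappa\in\{1,r\}$. If $|E|\le3$, then $r=1$, so assume $|E|\ge4$.

We first determine the valuations of a point $p\in P$. Let $v$ lie over $D$, and lift $p$ to $W\otimes\K$. Suppose that $J=\{e:v(p_e)>c\}$ is proper and non-empty. Choose a $K$-linear section of the projection of $W$ onto its image in $K^J$, and apply it to $(p_e)_{e\in J}$. This gives $x\in W\otimes\K$ with $x_e=p_e$ for $e\in J$ and $v(x_e)>c$ for all $e$. As $p$ is critical, $\sum\delta_ex_e/p_e=0$. Hence $v(\delta_J)>0$. Distinct nested sets $J$ give distinct hyperplanes, so there is at most one such $J$. Thus either $v(p)=0$, or $D=\{\delta_J=0\}$ and $v(p)$ is a multiple of $a\mapsto a_J=\sum_{e\in J}a_e$.

The map $(x,\xi)\mapsto([x],(x_e\xi_e)_e)$ from $W\times W^\perp$ to $\Lambda$ is dominant. It embeds $L$ in the field of functions invariant under $(x,\xi)\mapsto(cx,c^{-1}\xi)$, and it sends $\delta_J$ to $q_J$. For $2\le|J|\le|E|-2$, the form $q_J$ has rank at least two, so it is irreducible. Taking $|J|=2$, we see that the $x_e$ are pairwise non-proportional, and so are the $\xi_e$. Hence the forms $q_J$, for distinct non-trivial partitions $\{J,E\setminus J\}$, are pairwise coprime.

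By the description of the valuations, suitable powers of $\alpha_1^{\pm a}$ are integral over the ring $\bar K[\delta][\delta_J^{-1}:a_J\ne0]$. So on the affine space $W\times W^\perp$, the function $\alpha_1^a$ has zeros and poles only along the $q_J$ with $a_J\ne0$. Its order along a prime factor of $q_J$ is linear in $a$, and is therefore a multiple of $a_J$. Using $q_J=\delta_J$ and $\xi_e=\delta_e/x_e$, we obtain
\[
\alpha_1^a=\rho^a\prod_ex_e^{c_ea_e},\qquad\rho\in T(\bar K(\delta))\otimes\Q,\quad c_e\in\Q .
\]
Invariance under scaling gives $\sum c_ea_e=0$ whenever $\sum a_e=0$. So all $c_e$ have a common value $c$. Applying $\GG$, we get $\alpha_i=\rho\,p_{ij}^c$ for all $i,j$. If $c=0$, then $\alpha_i$ is independent of $i$ and $\kappa=1$. If $c\ne0$, then $p_{ij}$ is independent of $j$ and $\kappa=r$.
\end{proof}

\section{Two examples from a family of K3 surfaces}

The first example shows that non-resonance cannot replace the condition on $\delta$ in Theorem \ref{gkz}. The integrand of \cite[\S4]{MT} is
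\[
(z_1x^3+z_2x^2y+z_3x^2y^{-1}+z_4x^2+z_5x)^{-c_1}x^{c_2}y^{c_3}.
\]
Its matrix $A$ has volume $4$. It has a single component, because $a_1+a_5=2a_4=a_2+a_3$. The line $z_1=z_2=z_3=z_5=1$, $z_4\ne0,\pm4$, is non-degenerate and not rigid. So if $1,c_1,c_2,c_3$ are linearly independent over $\Q$, the secondary equation in the one variable $z_4$ determines $I_{ch}$ up to a constant.

Now let $c_2=2c_1+c_3$. This parameter is non-resonant when $c_1$ and $c_1\pm2c_3$ are not integers. On our line the integrand becomes
\[
(x+x^{-1}+y+y^{-1}+z_4)^{-c_1}(xy)^{c_3}.
\]
Exchanging $x$ and $y$ gives a horizontal involution of the four-dimensional twisted cohomology. By the Lefschetz formula, its trace is the Euler characteristic of the fixed curve. That curve is $\C^\times$ minus two points, so the trace is $-2$. Thus the involution is not a scalar, and there is a second rational solution.

\medskip

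In \S4 we found $m=\kappa$, and one may ask whether this always holds. The second example shows that it does not. Consider the curves in $\Gm^2$ given by
\[
a(x+x^{-1})+b(y+y^{-1})=2,\qquad a=\sin\varphi\cos\psi,\quad b=\cos\varphi\sin\psi .
\]
Here $\varphi$ is fixed and generic, and $\exp(\sqrt{-1}\psi)$ is the coordinate on $Y$. This is a family of type (E) with trivial $H$. Its fibres have genus one and four punctures, so $r=4$.

At $\varphi+\psi=\pi/2$ the curve acquires a single node, at $(1,1)$, and remains transversal to the toric boundary. The vanishing cycle is non-zero in twisted homology, for the twist and for its dual, because the nodal affine curve has no second homology. For generic $\delta$ the intersection pairing is perfect. By the Picard--Lefschetz formula, the local monodromy minus the identity has rank one. This rank is divisible by $m$, so $m=1$.

The critical points are given by $ax^{\pm1}=U\pm\theta\delta_1$ and $by^{\pm1}=1-U\pm\theta\delta_2$, where
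\[
U^2-a^2=\theta^2\delta_1^2,\qquad(1-U)^2-b^2=\theta^2\delta_2^2 .
\]
Put $\Delta=\delta_2^2-\delta_1^2$. The four solutions are $(U_i,\pm\theta_i)$ for $i=1,2$, where
\[
\Delta(U-U_1)(U-U_2)=\delta_2^2(U^2-a^2)-\delta_1^2\bigl((1-U)^2-b^2\bigr).
\]
Evaluating at $U=\pm a$, we see that the signs can be chosen so that $\Delta\theta_1\theta_2=\sin^2\varphi-\cos^2\psi$. Let $p$ and $q$ correspond to $(U_1,\theta_1)$ and $(U_2,\theta_2)$, and write $pq=(x_0,y_0)$. Evaluating at $U=0$ and $U=1$ then gives
\[
\frac{x_0+x_0^{-1}}2=-\frac{\delta_2^2+(1+2\cot^2\varphi)\delta_1^2}{\Delta},\qquad
\frac{y_0+y_0^{-1}}2=\frac{\delta_1^2+(1+2\tan^2\varphi)\delta_2^2}{\Delta}.
\]
These expressions do not involve $\psi$. So the first factor of the splitting
\[
P=\{p^{\pm1},q^{\pm1}\}=\{1,(pq)^{-1}\}\cdot\{p,q\}
\]
is constant, and $\kappa\ge2>m$. Hence the constant factors of the contiguity matrices in Theorem \ref{main} cannot in general be replaced by constant factors of $P$.

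\section*{Appendix: A lemma on exponentially twisted cohomology}

The following lemma was used in the proof of Proposition \ref{numerical}.

\begin{lemA}
Let $Z$ be a smooth connected quasi-projective complex variety, and let $G:Z\to\A^1$ and $g:Z\to T$ be morphisms. Then $\dim H^i_{dR}(Z,\exp(G/\hbar)g^\delta)$ is independent of $\hbar\in\C^\times$. Moreover, there are finitely many non-zero integral linear forms $\ell$ such that it takes the same value for all $\delta\in\C^d$ with no $\ell(\delta)$ an integer.
\end{lemA}

\begin{proof}
Choose $\rho\in\C$ near which $G$ is a topological fibration, possibly with empty fibre. Let $\mathcal P$ be a cohomology module of the direct image of $g^\delta$ under $G$. It is a regular holonomic module on the line with coordinate $w$, and it is a connection near $\rho$. Consider the de Rham cohomology, in degrees $0$ and $1$, of
\[
\mathcal P\otimes\exp(w/\hbar)\ \text{ on }\A^1
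\qquad\text{and}\qquad
\mathcal P\otimes(w-\rho)^{1/2}\ \text{ on }\A^1\setminus\{\rho\}.
\]
In both cases $H^0=0$. Indeed, $\mathcal P$ contains neither an irregular submodule nor one with monodromy $-1$ around $\rho$. By the index formula on a curve, both Euler characteristics equal $\chi(\A^1,\mathcal P)-{\rm rank}\,\mathcal P$. The correction comes from the irregularity at infinity in the first case, and from the removed point in the second. So both Leray spectral sequences degenerate, and
\[
\dim H^i_{dR}\bigl(Z,\exp(G/\hbar)g^\delta\bigr)
=\dim H^i_{dR}\bigl(Z\setminus G^{-1}(\rho),(G-\rho)^{1/2}g^\delta\bigr).
\]
The right-hand side does not involve $\hbar$. It is the dimension of the cohomology of a rank one local system depending on $q=\exp(2\pi\sqrt{-1}\delta)$. By \cite[Theorem 1.1]{BW}, the rank one cohomology jump loci of a smooth quasi-projective variety are finite unions of torsion translates of subtori. The twist $(G-\rho)^{1/2}$ has finite order. Hence the set of $q\in(\C^\times)^d$ at which the dimension exceeds its generic value is a finite union of torsion translates of proper subtori. Each of these is contained in a set $\{q^\ell=1\}$ with $\ell\ne0$.
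\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ad} A. Adolphson, Hypergeometric functions and rings generated by monomials, Duke Math. J. 73 (1994).
\bibitem{Be} F. Beukers, Irreducibility of $A$-hypergeometric systems, Indag. Math. 21 (2011).
\bibitem{BW} N. Budur, B. Wang, Cohomology jump loci of quasi-projective varieties, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1211.3766.
\bibitem{CM} K. Cho, K. Matsumoto, Intersection theory for twisted cohomologies and twisted Riemann's period relations I, Nagoya Math. J. 139 (1995).
\bibitem{Cr} H. Crapo, A higher invariant for matroids, J. Combin. Theory 2 (1967).
\bibitem{CE} W. H. Cunningham, J. Edmonds, A combinatorial decomposition theory, Canad. J. Math. 32 (1980).
\bibitem{DPSS} C. Duhr, F. Porkert, C. Semper, S. F. Stawinski, Self-duality from twisted cohomology, arXiv:2408.04904.
\bibitem{FSY} J. Fres\'an, C. Sabbah, J.-D. Yu, Quadratic relations between periods of connections, arXiv:2005.11525.
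\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, Generalized Euler integrals and $A$-hypergeometric functions, Adv. Math. 84 (1990).
\bibitem{GS} P. Gille, T. Szamuely, Central Simple Algebras and Galois Cohomology, Cambridge Univ. Press, 2006.
\bibitem{GM} Y. Goto, S.-J. Matsubara-Heo, Homology and cohomology intersection numbers of GKZ systems, arXiv:2006.07848.
\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, $D$-Modules, Perverse Sheaves, and Representation Theory, Birkh\"auser, 2008.
\bibitem{Huh} J. Huh, The maximum likelihood degree of a very affine variety, Compos. Math. 149 (2013).
\bibitem{JKLM} A. Javanpeykar, T. Kr\"amer, C. Lehn, M. Maculan, The monodromy of families of subvarieties on abelian varieties, arXiv:2210.05166.
\bibitem{Ji} C. Ji, Convolution monodromy groups and the Shafarevich conjecture for hypersurfaces in tori, arXiv:2408.08482.
\bibitem{Ko} A. G. Kouchnirenko, Poly\`edres de Newton et nombres de Milnor, Invent. Math. 32 (1976).
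\bibitem{Kr} T. Kr\"amer, Characteristic cycles and the microlocal geometry of the Gauss map, I, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022); II, J. Reine Angew. Math. 774 (2021).
\bibitem{LaS} B. Lawrence, W. Sawin, The Shafarevich conjecture for hypersurfaces in abelian varieties, arXiv:2004.09046.
\bibitem{LS} F. Loeser, C. Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, Comment. Math. Helv. 66 (1991).
\bibitem{MH} S.-J. Matsubara-Heo, Euler and Laplace integral representations of GKZ hypergeometric functions, arXiv:1904.00565.
\bibitem{MT} S.-J. Matsubara-Heo, N. Takayama, An algorithm of computing cohomology intersection number of hypergeometric integrals, arXiv:1904.01253.
\bibitem{MTe} S.-J. Matsubara-Heo, S. Telen, Twisted cohomology and likelihood ideals, arXiv:2301.13579.
\bibitem{SV} A.-L. Sattelberger, R. van der Veer, Maximum likelihood estimation from a tropical and a Bernstein--Sato perspective, Int. Math. Res. Not. (2023).
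\bibitem{SW} M. Schulze, U. Walther, Resonance equals reducibility for $A$-hypergeometric systems, Algebra Number Theory 6 (2012).
\end{thebibliography}

\end{document}
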